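\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{define}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak{H}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Cone}{\mathfrak{P}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\PG}{P_{\mathrm G}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bep}{{\boldsymbol\varepsilon}}

\title{\textsf{A short proof of the stability of ferromagnetism\\ in many-electron systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Miyao's theorem on stability classes, and of its consequences: Lieb's theorem and the Nagaoka--Thouless theorem survive the coupling to phonons or photons. The general theorem reduces to an inclusion between cones, and we obtain it for the largest possible class. The main analytic difficulty is the uniqueness and strict positivity of the half-filled ground state in the presence of bosons. We resolve it by applying one commutation relation to the identity matrix.
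\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Two classical results determine the total spin of the ground states of the Hubbard model.
\medskip

{\it The Nagaoka--Thouless theorem} \cite{Nagaoka,Thouless,Tasaki}: with a single hole and infinite repulsion, the spin is maximal.
\medskip

{\it Lieb's theorem} \cite{Lieb}: at half-filling on a connected bipartite lattice $A\cup B$, the spin is $\big||A|-|B|\big|/2$.
\medskip

Building on \cite{MHH,MHH2,MNT}, Miyao \cite{M} showed that both results persist when the electrons interact with phonons or photons. His main theorem attaches to a reference Hamiltonian a {\it stability class}, whose members all have the same ground-state spin. The framework was developed further in \cite{MQ,MAlg}. A different, one-hole ferromagnet has recently been treated by an energy comparison \cite{KM}.

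The purpose of this paper is to simplify the proof of the main theorem of \cite{M}, including the proof that the physical models belong to the classes. There are two simplifications.

First, the spin is transported from one Hamiltonian to another through a nonzero overlap of ground states, as in Lieb and Mattis \cite{LM}. In \cite{M,MQ}, the overlap comes from a nonvanishing lemma for positivity preserving operators, which rests on the decomposition theorem for self-dual cones. We observe that the two compatibility conditions imposed there say exactly that one cone contains the other. (The inclusion occurs as one of two requirements in \cite{MAlg}.) The overlap is then positive by definition.

Second, and more substantially, one has to show that the ground state of the half-filled electron--boson system is strictly positive. For this, \cite{M} imports positivity improving properties from \cite{MSSH,MHH}, and for photons it refers to the method of \cite{MHH} without giving the proof. A general ergodicity theory is developed in \cite[Appendices A and B]{MAlg}. The earlier argument of Freericks and Lieb \cite{FL} uses unique continuation and requires the hopping to be independent of the bosons. We replace this whole step by the identity (\ref{key}). It shows in a few lines that the projection onto the kernel of a positive ground state has neither field energy nor Coulomb energy, and so is trivial. No lower bound on the semigroup and no regularity theory are needed, and phonons and photons are treated at once.

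The other ingredients are known: Lieb's matrix representation and his idea of studying the kernel \cite{Lieb}, Gross's Perron--Frobenius theorem \cite{Gross}, and Miyao's choice of cones and use of the Lang--Firsov transformation \cite{MHH,MNT,M}. Testing ergodicity on elements of zero energy is familiar for Markov semigroups; compare \cite{Park}. Our semigroup is not Markov, and the point is that the hopping cancels nevertheless. We prove everything we use, apart from textbook facts.

\subsection{Summary of results}

\subsubsection{Positivity in Hilbert spaces}

A subset $\Cone$ of a complex Hilbert space is a {\it self-dual cone} if
\[
\Cone=\{\eta : \la\xi|\eta\ra\ge0\mbox{ for all }\xi\in\Cone\}.
\]
We write $\eta>0$ w.r.t.\ $\Cone$, and call $\eta$ {\it strictly positive}, if $\la\xi|\eta\ra>0$ for every nonzero $\xi\in\Cone$.

\subsubsection{Basic definitions in many-electron systems}

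Let $\Lambda$ be a finite set and $\E_n=\bigwedge^n(\ell^2(\Lambda)\oplus\ell^2(\Lambda))$. We use the standard operators $c_{x\sigma}$, $n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}$ and $n_x=n_{x\uparrow}+n_{x\downarrow}$, the spins $\bS_x$, and $\bS_{\rm tot}=\sum_x\bS_x$. A {\it multiplet} of spin $S$ is an irreducible subspace for $\bS_{\rm tot}$ of dimension $2S+1$.

Fix an orthogonal projection $Q$ on $\E_n$ that commutes with $\bS_{\rm tot}$. A {\it Hamiltonian} is a self-adjoint operator $H$, bounded below and commuting with spin rotations, on an $n$-electron space $\h_H\supseteq Q\E_n$. The typical space is $\E_n\otimes\mathfrak X$ or $Q\E_n\otimes\mathfrak X$, where $\varphi$ is identified with $\varphi\otimes\Omega$ for a fixed unit vector $\Omega\in\mathfrak X$ (the vacuum, for bosons). We use only that all spins in $\h_H$ lie in $n/2+\mathbb Z$, and that inclusions of spaces respect the spin operators. The subspace $S^{(3)}_{\rm tot}=M$ is denoted by $\h_H[M]$, and the restriction of $H$ to it by $H[M]$.

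Let $\mathscr H_n$ be the family of all Hamiltonians. The definition in \cite{M} also asks them to commute with $Q$. Theorem \ref{Main} and its proof hold verbatim with or without this requirement. We drop it elsewhere, since the half-filled Hubbard model does not satisfy it.

\subsubsection{Stability of ferromagnetism: A general form}

\begin{Thm}[{\cite[Theorem 1.1]{M}}]\label{Main}
Let $H_*$ be a Hamiltonian on $Q\E_n$ such that:
\begin{itemize}
\item[{\bf (U.1)}] its ground states form a single multiplet, of spin $S_*$;
\item[{\bf (U.2)}] for some $M_*$ with $|M_*|\le S_*$, the ground state $\psi_*$ of $H_*[M_*]$ is strictly positive w.r.t.\ a self-dual cone $\Cone_*$ in $Q\E_n[M_*]$.
\end{itemize}
Then there is a family $\U(H_*)\subseteq\mathscr H_n$ for which the following hold.
\begin{itemize}
\item[{\rm (i)}] The ground states of each $H\in\U(H_*)$ form a single multiplet, of spin $S_*$.
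\item[{\rm (ii)}] $\U(H_*)$ is uncountable.
\item[{\rm (iii)}] For each $H\in\U(H_*)$, the unique ground state $\psi_H$ of $H[M_*]$ is strictly positive w.r.t.\ a self-dual cone $\Cone_H$ in $\h_H[M_*]$.
\item[{\rm (iv)}] Each $H\in\U(H_*)$ ends a sequence $H_1=H_*,H_2,\dots,H_N=H$ in $\U(H_*)$ whose spaces $\h_j=\h_{H_j}[M_*]$ increase, and which has the following property. There are self-dual cones $\Cone_j$ $(j<N)$ and $\Cone_j'$ $(j>1)$ in $\h_j$, each making $\psi_{H_j}$ strictly positive, such that $\Cone_1=\Cone_*$, $\Cone_N'=\Cone_H$ and
\begin{align}
P_j\Cone'_{j+1}\subseteq\Cone'_{j+1},\qquad P_j\Cone'_{j+1}=\Cone_j\qquad(j<N).\label{inherit}
\end{align}
Here $P_j$ is the orthogonal projection from $\h_{j+1}$ onto $\h_j$.
\end{itemize}
\end{Thm}

\begin{rem}{\rm
The strength of the theorem lies in the size of the family, since $\{H_*+c:c\in\mathbb R\}$ already satisfies (i)--(iv). The family constructed below contains every family that satisfies (i), (iii) and (iv). See also Proposition \ref{Size}. $\diamondsuit$
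}\end{rem}

\subsection{Models}

Let $\{t_{xy}\}$, $\{U_{xy}\}$ and $\{g_{xy}\}$ be real symmetric matrices, and write
\[
C(U)=\frac12\sum_{x,y}U_{xy}(n_x-1)(n_y-1).
\]
The Hubbard, Holstein--Hubbard and radiation models are
\begin{align*}
H_{\rm H}&=\sum_{x,y,\sigma}t_{xy}c_{x\sigma}^*c_{y\sigma}+C(U),\\
H_{\rm HH}&=H_{\rm H}+\sum_{x,y}g_{xy}(n_x-1)(b_y+b_y^*)+\omega\sum_xb_x^*b_x,\\
H_{\rm rad}&=\sum_{x,y,\sigma}t_{xy}\exp\Big\{i\int_{C_{xy}}{\boldsymbol A}\cdot dr\Big\}c_{x\sigma}^*c_{y\sigma}+C(U)+\sum_{k,\lambda}\omega(k)a(k,\lambda)^*a(k,\lambda).
\end{align*}
Here $b_x$ and $a(k,\lambda)$ are bosonic annihilation operators, with $k\in(2\pi\mathbb Z/L)^3$ and $\lambda=1,2$. The frequencies are $\omega>0$, $\omega(k)=|k|$ for $k\ne0$, and $\omega(0)>0$. In $H_{\rm rad}$, the lattice lies in $[-L/2,L/2]^3$ and $C_{xy}$ is a piecewise smooth path from $x$ to $y$. The path $C_{yx}$ is its reverse, so that $H_{\rm rad}$ is symmetric. With a cutoff $\kappa<\infty$,
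\[
{\boldsymbol A}(r)=\sum_{|k|\le\kappa}\sum_\lambda\frac{\bep_\lambda(k)}{\sqrt{2L^3\omega(k)}}\Big(e^{ik\cdot r}a(k,\lambda)+e^{-ik\cdot r}a(k,\lambda)^*\Big).
\]
The polarizations are $\bep_1(k)=(k_2,-k_1,0)/(k_1^2+k_2^2)^{1/2}$ and $\bep_2(k)=k\wedge\bep_1(k)/|k|$; both are zero if $k_1=k_2=0$.

In the applications, $|\Lambda|\ge2$, and we take $M_*=0$ for even $n$ and $M_*=1/2$ for odd $n$.

\subsection{Stability of Lieb's theorem}

Let $n=|\Lambda|$ and $Q=\prod_x(n_{x\uparrow}-n_{x\downarrow})^2$. We assume:
\begin{itemize}
\item[{\bf (A)}] The graph of the nonzero $t_{xy}$ is connected and bipartite, with parts $A$ and $B$.
\end{itemize}
The Marshall--Lieb--Mattis Hamiltonian on $Q\E_n$ is $H_{\rm MLM}=\bS_A\cdot\bS_B$, where $\bS_X=\sum_{x\in X}\bS_x$. Set $U_{{\rm eff},xy}=U_{xy}-\frac2\omega\sum_zg_{xz}g_{yz}$.

\begin{Thm}\label{ThmL}
Assume {\bf (A)}. Then $H_{\rm MLM}$ satisfies {\bf (U.1)} and {\bf (U.2)} with $S_*=\big||A|-|B|\big|/2$. The class $\U(H_{\rm MLM})$ contains the half-filled $H_{\rm H}$ and $H_{\rm rad}$ if $U$ is positive definite, and the half-filled $H_{\rm HH}$ if $U_{\rm eff}$ is positive definite.
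\end{Thm}

This contains Theorems 1.4 and 1.6--1.8 of \cite{M}. The assumptions made there that $|\Lambda|$ is even and that $\sum_xg_{xy}$ is constant are not needed.

\subsection{Stability of the Nagaoka--Thouless theorem}

Let $n=|\Lambda|-1$ and $Q=\PG=\prod_x(1-n_{x\uparrow}n_{x\downarrow})$. For each model, let $H^\infty$ be $\PG H\PG$, acting on the $n$-electron part of the range of $\PG$. A {\it configuration} consists of one empty site, the hole, and a spin $\uparrow$ or $\downarrow$ at every other site. We assume:
\begin{itemize}
\item[{\bf (B)}] All $t_{xy}\ge0$, and any two configurations with the same $S^{(3)}_{\rm tot}$ are joined by moves of the hole along bonds with $t_{xy}>0$.
\end{itemize}

\begin{Thm}\label{ThmN}
Assume {\bf (B)}. Then $H^\infty_{\rm H}$ satisfies {\bf (U.1)} and {\bf (U.2)} with $S_*=(|\Lambda|-1)/2$, and $\U(H_{\rm H}^\infty)$ contains $H^\infty_{\rm HH}$ and $H^\infty_{\rm rad}$.
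\end{Thm}

Theorems 1.11, 1.12, 1.15 and 1.17 of \cite{M} are the case $U_{xx}=0$.

\subsection{Organization}

Section \ref{SecG} proves Theorem \ref{Main}. Section \ref{SecP} prepares the applications, and Sections \ref{SecL} and \ref{SecN} prove Theorems \ref{ThmL} and \ref{ThmN}. Section \ref{SecC} contains remarks that the proofs do not use.

\section{General theory of stability of ferromagnetism}\label{SecG}

\subsection{Definitions}

\begin{define}\label{Class}{\rm
A Hamiltonian $H\in\mathscr H_n$ is {\it admissible} if
\begin{itemize}
\item[(a)] $H$ has ground states, and none of them has spin less than $|M_*|$;
\item[(b)] the ground state $\psi_H$ of $H[M_*]$ is unique.
\end{itemize}
The {\it stability class} $\U(H_*)$ consists of the last terms of all sequences $H_1=H_*,\dots,H_N$ of admissible Hamiltonians that have spaces and cones as in (iv), but with (\ref{inherit}) replaced by
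\begin{align}
\Cone_j\subseteq\Cone'_{j+1}\qquad(j<N).\label{incl}
\end{align}
For $H=H_N$ we put $\Cone_H=\Cone_N'$. $\diamondsuit$
}\end{define}

If $|M_*|\le1/2$, as in all the applications, no vector has spin less than $|M_*|$. Then (a) asks only that a ground state exist.

\begin{lemm}\label{Mult}
The ground states of an admissible $H$ form a single multiplet, which contains $\psi_H$.
\end{lemm}
{\it Proof.} The ground space is an orthogonal sum of multiplets. By (a), each of them contains a nonzero vector with $S^{(3)}_{\rm tot}=M_*$, and this vector is a ground state of $H[M_*]$. By (b), there is only one multiplet. $\Box$

\subsection{Proof of Theorem \ref{Main}}

Take a sequence as in Definition \ref{Class}. All its terms lie in $\U(H_*)$: truncate it, or, for $H_*$ itself, use the sequence $H_*,H_*$. Property (iii) holds by definition.

(i) By (\ref{incl}), $\psi_{H_j}$ is a nonzero element of $\Cone'_{j+1}$, so $\la\psi_{H_j}|\psi_{H_{j+1}}\ra>0$. Vectors of different spin are orthogonal. Hence the multiplets given by Lemma \ref{Mult} all have spin $S_*$.

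(iv) For $\xi\in\Cone_j$ and $\eta\in\Cone'_{j+1}$, (\ref{incl}) gives $\la\xi|P_j\eta\ra=\la\xi|\eta\ra\ge0$. By self-duality,
\[
P_j\Cone'_{j+1}\subseteq\Cone_j=P_j\Cone_j\subseteq P_j\Cone'_{j+1}.
\]
Together with (\ref{incl}), this is (\ref{inherit}).

(ii) We insert a parameter into the example of \cite{M}. For $s>0$, consider
\[
\begin{pmatrix}H_*&-s\\-s&H_*\end{pmatrix}\quad\mbox{on }Q\E_n\oplus Q\E_n.
\]
Its ground states are $\varphi\oplus\varphi$, where $\varphi$ is a ground state of $H_*$. Moreover, $\psi_*\oplus\psi_*>0$ w.r.t.\ $\Cone_*\oplus\Cone_*\supseteq\Cone_*\oplus0$. So all these operators lie in $\U(H_*)$.

Finally, (i) implies admissibility and (\ref{inherit}) implies (\ref{incl}). Thus $\U(H_*)$ contains every family with properties (i), (iii) and (iv). $\Box$

\section{Positivity in electron--boson systems}\label{SecP}

\subsection{A criterion for strict positivity}

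Let $\mu$ be a probability measure, and let $\mathcal A$ be the algebra of all $d\times d$ matrices or of all diagonal ones. Consider
\[
\K=L^2(\mu;\mathcal A),\qquad\la\Phi|\Psi\ra=\int\Tr[\Phi^*\Psi]\,d\mu.
\]
The functions that are a.e.\ positive semidefinite form a self-dual cone $\K_+$. Two elements of $\K_+$ are orthogonal exactly when their product vanishes a.e. Each projection-valued $P\in\K$ defines an orthogonal projection $\Pi_P\Phi=P\Phi P$ on $\K$. We write $I$ for the constant identity matrix.

The following lemma is a special case of Gross's theorem \cite{Gross}; see also \cite{Faris}.

\begin{lemm}\label{PF}
Let $H$ be a self-adjoint operator on $\K$ that has a ground state, and suppose that $e^{-\beta H}\K_+\subseteq\K_+$ for all $\beta\ge0$. If $\Pi_P$ commutes with $H$ only for $P=0$ and $P=I$, then the ground state is unique and can be chosen strictly positive.
\end{lemm}
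{\it Proof.} Normalize the ground energy to $0$. Suppose first that $\Psi\in\K_+$ is a ground state, and let $P$ project pointwise onto $\ker\Psi$. The set
\[
\{\Phi\in\K_+:\la\Phi|\Psi\ra=0\}=\Pi_P\K_+
\]
is invariant under the self-adjoint operators $e^{-\beta H}$, and it spans the range of $\Pi_P$. So $\Pi_P$ commutes with $H$. Since $\Psi\ne0$, we get $P=0$, that is, $\Psi>0$.

As $e^{-H}$ preserves Hermiticity, $\ker H$ is spanned by Hermitian elements. Split such an element into its positive and negative parts, $\Psi=\Psi_+-\Psi_-$. Then
\[
\|\Psi_\pm\|^2=\pm\la\Psi_\pm|e^{-H}\Psi\ra\le\la\Psi_\pm|e^{-H}\Psi_\pm\ra,
\]
so $\Psi_\pm\in\ker H$. These two vectors are orthogonal, so one of them vanishes by the first paragraph. Thus every Hermitian ground state is strictly positive up to sign. No two such states are orthogonal, and hence $\dim\ker H=1$. $\Box$

\subsection{A common form of the models}

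We bring all three models into the form
\begin{align}
K=\Hf+\sum_{x,y,\sigma}t_{xy}e^{i\theta_{xy}}c_{x\sigma}^*c_{y\sigma}+C(W),\qquad\Hf=\sum_j\omega_ja_j^*a_j,\label{K}
\end{align}
where each $\theta_{xy}=-\theta_{yx}$ is a finite real linear combination of the operators $q_j=a_j+a_j^*$.
\medskip

{\it The Hubbard model.} There are no modes, and $W=U$.
\medskip

{\it The Holstein--Hubbard model.} Put $a_z=ib_z$, so that $iq_z=b_z^*-b_z$. Let
\begin{align}
\Gamma=\exp\Big\{i\sum_x(n_x-1)\vartheta_x\Big\},\qquad\vartheta_x=\omega^{-1}\sum_zg_{xz}q_z,\label{LF}
\end{align}
be the Lang--Firsov transformation \cite{LF}. It satisfies
\[
\Gamma c_{x\sigma}^*\Gamma^*=e^{i\vartheta_x}c_{x\sigma}^*,\qquad\Gamma b_z\Gamma^*=b_z-\omega^{-1}\sum_xg_{xz}(n_x-1).
\]
Hence $\Gamma H_{\rm HH}\Gamma^*=K$, with $\theta_{xy}=\vartheta_x-\vartheta_y$ and $W=U_{\rm eff}$.
\medskip

{\it The radiation model.} We have $\int_{C_{xy}}{\boldsymbol A}\cdot dr=a(f_{xy})+a(f_{xy})^*$, where $a(f)^*=\sum f(k,\lambda)a(k,\lambda)^*$ and
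\[
f_{xy}(k,\lambda)=\frac{1_{\{|k|\le\kappa\}}}{\sqrt{2L^3\omega(k)}}\int_{C_{xy}}e^{-ik\cdot r}\bep_\lambda(k)\cdot dr.
\]
Since $\bep_\lambda(-k)=(-1)^\lambda\bep_\lambda(k)$, each $f_{xy}$ is fixed by the conjugation $(Jf)(k,\lambda)=(-1)^\lambda\overline{f(-k,\lambda)}$. The eigenspaces of multiplication by $\omega(k)$ are finite-dimensional and $J$-invariant. So there is an orthonormal eigenbasis $\{e_j\}$ with $Je_j=e_j$. In this basis each $f_{xy}$ has finitely many nonzero coefficients, all real. With $a_j=a(e_j)$, we get $H_{\rm rad}=K$ and $W=U$.
\medskip

In each case all $\omega_j$ are positive, and only finitely many lie below any given bound. Thus $\Hf$ has compact resolvent. So does its bounded perturbation $K$, and so do the restrictions and compressions of $K$ used below. In particular, they all have ground states.

We use the Gaussian representation of Fock space \cite[Chapter I]{Simon}. The space is $L^2(\mu)$, where $\mu$ is a product of standard Gaussian measures, the $q_j$ are the coordinates, and the vacuum is the function $1$. The kernel of $\Hf$ consists of the constants. Mehler's formula reads
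\[
(e^{-\beta\Hf}F)(q)=\int F\Big(\big\{e^{-\beta\omega_j}q_j+(1-e^{-2\beta\omega_j})^{1/2}q_j'\big\}_j\Big)\,d\mu(q').
\]
It is an average, so $e^{-\beta\Hf}$, acting entrywise, preserves $\K_+$. Trotter's product formula then gives:
\begin{itemize}
\item[{\bf (T)}] If $B_1,B_2$ are bounded and self-adjoint, and $e^{-\beta B_1}$ and $e^{-\beta B_2}$ preserve $\K_+$ for all $\beta\ge0$, then so does $e^{-\beta(\Hf+B_1+B_2)}$.
\end{itemize}

\section{The Marshall--Lieb--Mattis stability class and stability of Lieb's theorem}\label{SecL}

In this section $n=|\Lambda|$ and {\bf (A)} holds.

\subsection{The matrix representation}

Let $m=M_*+|\Lambda|/2$, and order $\Lambda$. The subsets $X=\{x_1<\dots<x_m\}$ label the standard basis of $\bigwedge^m\ell^2(\Lambda)$. Let $E_{xy}$ be the matrix of the spinless operator $c_x^*c_y$ in this basis. It is real, and its transpose is $E_{yx}$.

Put $\gamma_x=1$ on $A$, $\gamma_x=-1$ on $B$, and $d_x=\gamma_xc_{x\downarrow}^*$. The state $\Omega_\downarrow$ with one down electron at each site is the vacuum for the fermions $c_{x\uparrow}$ and $d_x$. Hence the vectors
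\[
|X,Y\ra=c_{x_1\uparrow}^*\cdots c_{x_m\uparrow}^*\,d_{y_m}^*\cdots d_{y_1}^*\Omega_\downarrow
\]
form an orthonormal basis of $\E_n[M_*]$. Following Lieb \cite{Lieb}, identify $\sum\Psi_{XY}(q)|X,Y\ra$ with the matrix-valued function $\Psi$. The $M_*$-subspace becomes $\K$, with $\mathcal A$ the full matrix algebra.

The operator $c_{x\uparrow}^*c_{y\uparrow}$ acts as $\Psi\mapsto E_{xy}\Psi$, and $d_y^*d_x$ acts as $\Psi\mapsto\Psi E_{xy}$. If $t_{xy}\ne0$, then $\gamma_x\gamma_y=-1$, so $c_{x\downarrow}^*c_{y\downarrow}=d_y^*d_x$. Also, $n_x-1=n_{x\uparrow}-d_x^*d_x$ acts as $[E_{xx},\,\cdot\,]$. For positive definite $W$, the operator $K[M_*]$ is therefore given by
\begin{align}
K\Psi=D\Psi+T\Psi+\Psi T,\qquad D\Psi=\Hf\Psi+\frac12\sum_z[Z_z,[Z_z,\Psi]],\label{matrix}
\end{align}
where
\[
T(q)=\sum_{x,y}t_{xy}e^{i\theta_{xy}(q)}E_{xy},\qquad Z_z=\sum_x(W^{1/2})_{zx}E_{xx}
\]
are bounded and Hermitian. We record two facts.

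\begin{itemize}
\item[{\bf (D)}] {\it $D\ge0$, and $\ker D$ consists of the constant diagonal matrices.} Indeed,
\[
\la\Psi|D\Psi\ra=\la\Psi|\Hf\Psi\ra+\frac12\sum_z\big\|[Z_z,\Psi]\big\|^2.
\]
Since $W^{1/2}$ is invertible, this vanishes exactly when $\Psi$ is constant and commutes with every $E_{xx}$.
\item[{\bf (C)}] {\it On a connected graph, any two $m$-subsets are joined by hops of single particles along edges to empty sites.} Indeed, the transpositions along edges generate all permutations, and each of them either fixes a given subset or performs one hop.
\end{itemize}

\subsection{Strict positivity of the ground state}

\begin{Prop}\label{Key}
If $W$ is positive definite, the ground state of $K[M_*]$ is unique and strictly positive w.r.t.\ $\K_+$.
\end{Prop}
{\it Proof.} We apply Lemma \ref{PF}. Put $G=T+\frac12\sum_zZ_z^2$. Then $K=\Hf+B_1+B_2$, where $B_1\Psi=G\Psi+\Psi G$ and $B_2\Psi=-\sum_zZ_z\Psi Z_z$. We have $e^{-\beta B_1}\Psi=e^{-\beta G}\Psi e^{-\beta G}$, and every power of $-B_2$ preserves $\K_+$. By {\bf (T)}, $e^{-\beta K}$ preserves $\K_+$.

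Suppose that $\Pi_P$ commutes with $K$. The vector $I$ lies in the domain of $K$, and $KI=2T$. Hence $P=\Pi_PI$ lies in the domain as well, and $K\Pi_PI=\Pi_PKI$ reads
\begin{align}
DP+TP+PT=2PTP.\label{key}
\end{align}
Take the inner product with $P$. The terms containing $T$ cancel by cyclicity of the trace, leaving
\[
\la P|DP\ra=0.
\]
By {\bf (D)}, $P$ is a constant diagonal projection and $DP=0$. Multiplying (\ref{key}) on the left by $I-P$ now gives $(I-P)TP=0$. If $X$ and $Y$ differ by one hop along an edge $\{x,y\}$, then $|T_{XY}|=|t_{xy}|\ne0$. So the set $\{X:P_{XX}=1\}$ is closed under hops. By {\bf (C)}, $P=0$ or $P=I$. $\Box$

\subsection{Proof of Theorem \ref{ThmL}}

We first treat $H_{\rm MLM}$ by the classical argument \cite{Marshall,LM}. Write $2H_{\rm MLM}=\bS_{\rm tot}^2-\bS_A^2-\bS_B^2$. For sublattice spins $a$ and $b$, the lowest energy is $-ab-\min(a,b)$, attained only at total spin $|a-b|$. This is smallest exactly for $a=|A|/2$ and $b=|B|/2$. These maximal spins each occur once, which proves {\bf (U.1)}.

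The vectors
\[
|X,X\ra=\prod_{x\in X}\big(\gamma_xc_{x\uparrow}^*c_{x\downarrow}\big)\Omega_\downarrow
\]
form an orthonormal basis of $Q\E_n[M_*]$. Let $\Cone_*$ be the cone they generate. In this basis, an off-diagonal entry of $H_{\rm MLM}$ is $-1/2$ if the two subsets differ by one hop between $A$ and $B$, and is $0$ otherwise. The matrix is irreducible by {\bf (C)}, so the Perron--Frobenius theorem gives {\bf (U.2)}.

The cone $\Cone_*$ consists of the constant nonnegative diagonal matrices. Thus
\[
\Cone_*\subseteq\K_+.
\]
By Proposition \ref{Key}, the two-term sequence $H_{\rm MLM},K$ satisfies Definition \ref{Class}. This covers $H_{\rm H}$ and $H_{\rm rad}$. Finally, $\Gamma$ commutes with the spin operators and acts as $\Psi\mapsto u\Psi u^*$, with $u=\exp\{i\sum_x\vartheta_xE_{xx}\}$. It therefore maps $\K_+$ onto itself, and the same conclusion holds for $H_{\rm HH}=\Gamma^*K\Gamma$. $\Box$

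\section{The Nagaoka--Thouless stability class and stability of the Nagaoka--Thouless theorem}\label{SecN}

In this section $n=|\Lambda|-1$, {\bf (B)} holds, and $W$ is any real symmetric matrix.

\subsection{Strict positivity of the ground state}

We use Tasaki's basis \cite{Tasaki}. For a configuration $\sigma$ with its hole at $x$, assign either spin $\sigma_x$ to the hole and put
\[
|\sigma\ra=c_{x\sigma_x}\prod_{z\in\Lambda}c_{z\sigma_z}^*|0\ra,
\]
where $|0\ra$ is the electron vacuum and the product has a fixed order. The result does not depend on the choice of $\sigma_x$. For $y\ne x$, choosing $\sigma_x=\sigma_y$ shows that
\begin{align}
(c_{x\uparrow}^*c_{y\uparrow}+c_{x\downarrow}^*c_{y\downarrow})|\sigma\ra=-|\tau\ra,\label{sign}
\end{align}
where $\tau$ is obtained by moving the hole to $y$.

For the bosons we pass, as in \cite{MNT}, to the conjugate coordinates. That is, we use the Gaussian representation of the modes $-ia_j$, with coordinates $p_j=i(a_j^*-a_j)$. The form of $\Hf$ and of the vacuum is unchanged, while $iq_j=p_j-2\partial/\partial p_j$. For real, finitely supported $\alpha$,
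\begin{align}
(e^{i\alpha\cdot q}F)(p)=e^{\alpha\cdot p-|\alpha|^2}F(p-2\alpha).\label{shift}
\end{align}
These unitaries preserve nonnegativity. Identify $\sum_\sigma\Psi_\sigma(p)|\sigma\ra$ with the diagonal matrix whose entries are $\Psi_\sigma$. The $M_*$-subspace becomes $\K$, with $\mathcal A$ the diagonal algebra.

\begin{Prop}\label{KeyN}
The ground state of $K^\infty[M_*]$ is unique and strictly positive w.r.t.\ $\K_+$.
\end{Prop}
{\it Proof.} By (\ref{sign}),
\[
(K^\infty\Psi)_\tau=(\Hf+v_\tau)\Psi_\tau-\sum_\sigma R_{\tau\sigma}\Psi_\sigma,
\]
with real constants $v_\tau$. Here $R_{\tau\sigma}=t_{xy}e^{i\theta_{xy}}$ if $\tau$ arises from $\sigma$ by moving the hole from $x$ to $y\ne x$, and $R_{\tau\sigma}=0$ otherwise. By (\ref{shift}), $R$ preserves $\K_+$. So {\bf (T)} applies with $B_1=v$ and $B_2=-R$.

Suppose that $\Pi_P$ commutes with $K^\infty$. It multiplies each $\Psi_\sigma$ by an indicator function $\chi_\sigma$. The diagonal blocks of the commutation relation, applied to the function $1$, give $\Hf\chi_\sigma=\chi_\sigma\Hf1=0$. So each $\chi_\sigma$ is constant. The off-diagonal blocks then give $\chi_\tau=\chi_\sigma$ whenever $R_{\tau\sigma}\ne0$. By {\bf (B)}, $P=0$ or $P=I$, and Lemma \ref{PF} applies. $\Box$

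\subsection{Proof of Theorem \ref{ThmN}}

Let $\Cone_*$ be generated by the vectors $|\sigma\ra$ with $S^{(3)}_{\rm tot}=M_*$. Proposition \ref{KeyN}, with no modes, gives a unique ground state $\psi_*>0$ of $H^\infty_{\rm H}[M_*]$. The lowering operator $\sum_xc_{x\downarrow}^*c_{x\uparrow}$ has nonnegative entries in Tasaki's basis. Applying it $n/2-M_*$ times to a configuration with all spins up, we obtain a nonzero vector of $\Cone_*$ with spin $n/2$. This vector is not orthogonal to $\psi_*$. Lemma \ref{Mult} now yields {\bf (U.1)} and {\bf (U.2)} with $S_*=n/2$.

With bosons, we again have $\Cone_*\subseteq\K_+$. The unitary $\Gamma$ commutes with $\PG$ and acts on each $\Psi_\sigma$ by an operator of the form (\ref{shift}), so it maps $\K_+$ onto itself. By Proposition \ref{KeyN}, the two-term sequences $H^\infty_{\rm H},H^\infty_{\rm rad}$ and $H^\infty_{\rm H},H^\infty_{\rm HH}$ satisfy Definition \ref{Class}. $\Box$

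\section{Concluding remarks}\label{SecC}

\subsection{Why is condition (a) needed?}

The $M_*$-subspace does not see spins below $|M_*|$. Take two singly occupied sites, $H_*=-\bS_1\cdot\bS_2$ and $M_*=1$. The $M_*$-subspace is a line, so $H=-H_*$ meets every condition on cones. Yet its ground state is a singlet. Thus the ladder argument of \cite[Theorem 3.5]{M} needs the same proviso when $|M_*|>1/2$. This does not affect the applications in \cite{M}. Since (i) implies (a), the proviso excludes no Hamiltonian for which the conclusion holds.

\subsection{How large is a stability class?}

The construction in \cite[Definition 2.9]{M} also allows auxiliary unitary transformations. The next proposition shows that nothing is lost by omitting them. It also shows that the physical information lies in the particular cones of Sections \ref{SecL} and \ref{SecN}, rather than in the existence of some cone.

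\begin{Prop}\label{Size}
$\U(H_*)$ contains every Hamiltonian $H$ whose ground states form a single multiplet of spin $S_*$.
\end{Prop}
{\it Proof.} For a unit vector $w\in\h_H[M_*]$ of spin $S_*$, let $-H_w$ be the orthogonal projection in $\h_H$ onto the multiplet generated by $w$. Then $H_w$ is admissible, with $\psi_{H_w}=w$. Normalize $\psi_*$ and $\psi_H$ so that $\la\psi_*|\psi_H\ra\ge0$, and let $w$ be the unit vector along $\psi_*+\psi_H$. We find cones for the sequence $H_*,H_{\psi_*},H_w,H$.

For the first step, let $\{e_k\}$ be an orthonormal basis of $\h_H[M_*]\ominus Q\E_n[M_*]$. All inner products within $\Cone_*\cup\{\psi_*\pm e_k\}_k$ are nonnegative. By Zorn's lemma, this set lies in a maximal subset $\Cone'$ of $\h_H[M_*]$ with that property, and maximality means that $\Cone'$ is self-dual (compare \cite{BF}). If $\xi\in\Cone'$ is orthogonal to $\psi_*$, then it is orthogonal to every $e_k$. Hence $\xi\in\Cone_*$ by self-duality, and so $\xi=0$. Thus $\psi_*>0$ w.r.t.\ $\Cone'\supseteq\Cone_*$.

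Each remaining step concerns unit vectors $u,v$ with $\la u|v\ra>0$. Choose an orthonormal basis whose closed real span contains both. In that span, the circular cone with axis $u+v$ and half-angle $\pi/4$ has $u$ and $v$ in its interior. It is self-dual in $\h_H[M_*]$, so it serves on both sides of (\ref{incl}). $\Box$

\end{document}
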